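\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Regular Isometric Entanglement of Particle Positions in Driven Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that every smooth time-dependent potential can be eliminated from the Schr\"{o}dinger equation for any number of particles by a complex translation that is regular throughout space and time. The states need not be stationary and the potential may grow at any rate. The result rests on an existence theorem: in two or more dimensions, any two smooth wavefunctions without nodes are joined by a solution of the Schr\"{o}dinger equation that has no nodes at any time. The theorem also holds for complex and spin-dependent potentials. A pulsed lattice is constructed in which every smooth, rapidly decreasing wave packet develops nodes, so that such packets cannot in general be used to generate the translation.
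\end{abstract}

\section{Introduction}
The interaction between quantum particles can sometimes be absorbed into the coordinates that describe them. Ducharme \cite{D1,D2} showed that the potential of a two-particle bound system disappears if both particles are displaced in time by an imaginary amount proportional to $\ln|\Psi^\prime|$, where $\Psi^\prime$ is an eigenfunction. The map is isometric in the sense that it preserves the separation of the particles. Its algebra is that of the factorization method \cite{ABI}. It requires a static potential and a state of definite energy, and it is singular at the nodes of $\Psi^\prime$. The purpose of this paper is to remove these three restrictions for all smooth potentials and any number of particles.

The obstacle is the nodes. A regular translation eliminates a time-dependent potential exactly when it is generated by a solution of the Schr\"{o}dinger equation that vanishes nowhere. A driven system has no ground state to fill this role, and a zero of a complex function is generally stable under perturbation.

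Nodeless solutions have been available in special cases. They include positive solutions for static potentials, Gaussians for quadratic potentials, and the seeds of solvable time-dependent Darboux transformations \cite{BS,FGKR}. On a bounded region they can be built from complex exponentials \cite{SU,Bal}. Caro and Ruiz \cite{CR} constructed time-dependent exponential solutions on all of space, for decaying potentials and a finite time interval, with remainders controlled in weighted $L^2$ norms. The approximation theorem of Enciso and Peralta-Salas \cite{EP} produces prescribed nodes but does not exclude others. In quantum hydrodynamics the absence of nodes is known locally in time or under restrictions on the data \cite{CDS}, and it remains a hypothesis in recent work \cite{AKS}. One-dimensional control results involving nodeless states \cite{CXZ,Ner} choose the potential, whereas here it is given. No earlier existence theorem for a general potential is known to the author.

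The transformation is introduced in section 2. The main result, Theorem \ref{th: main}, is stated in section 3. It gives a nodeless solution for every smooth potential in dimension $d\geq 2$, with arbitrary nodeless values at a sequence of times. No condition is imposed at spatial infinity, so the proof can use the non-uniqueness of the Cauchy problem first found by Tychonoff \cite{Ty} for the heat equation. The linear estimates are derived in section 3 and the nodes are removed in section 4.

Two examples are treated in section 5. The first is the oscillator with variable frequency. The second is a pulsed lattice, which shows that the reference solution cannot always be a physical wave packet.

\section{Entangled Position Coordinates}
Consider $N$ particles of masses $m_k$. After each position is multiplied by $\sqrt{2m_k/\hbar}$ and the potential is divided by $\hbar$, the Schr\"{o}dinger equation reads
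\begin{equation}\label{eq: schrod}
L\psi=0,\quad L=\imath\partial_t+\Delta-V(x,t),\quad x\in\mathbb{R}^d .
\end{equation}
The translation acts on a further coordinate $y$ that enters the full wavefunction as
\begin{equation}
\Psi=\psi(x,t)e^{\imath py},\quad p\neq0 .
\end{equation}
There are two natural choices. If $V$ depends only on relative positions and the total momentum has a definite non-zero component $\hbar p$, then $y$ is the corresponding center-of-mass coordinate. The free motion of the center of mass is separated off and $d=3N-3$. For arbitrary potentials and states, $y$ is Bargmann's coordinate conjugate to the total mass \cite{Bar}. Then $d=3N$ and $p$ is the same for every state.

Let $f(x,t)$ be a smooth complex function. The entangled coordinates and their mirror images are defined by
\begin{equation}\label{eq: ict}
z_i=x_i,\quad s=t,\quad Y=y-\frac{\imath}{p}f(x,t),
\end{equation}
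\begin{equation}\label{eq: ict2}
\tilde z_i=x_i,\quad \tilde s=t,\quad \tilde Y=y+\frac{\imath}{p}f(x,t).
\end{equation}
These substitutions make sense because $\Psi$ is entire in $y$. With the first choice of $y$, all particles are displaced by the same complex vector, so their separations are unchanged. For a steady state of energy $E$ the time can itself serve as $y$, with $p=-E/\hbar$. Putting $f=\ln|\Psi^\prime|$ then gives the transformation of ref. \cite{D1}.

On functions proportional to $e^{\imath py}$ the chain rule gives
\begin{equation}\label{eq: chain}
\frac{\partial}{\partial z_i}=\partial_i-\partial_if,\quad
\frac{\partial}{\partial \tilde z_i}=\partial_i+\partial_if,\quad
\frac{\partial}{\partial s}=\partial_t-\partial_tf .
\end{equation}
With summation over $i$, it follows that
\begin{equation}\label{eq: identity}
\imath\frac{\partial}{\partial s}+\frac{\partial^2}{\partial\tilde z_i\partial z_i}
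=\imath\partial_t+\Delta-\left(\imath\partial_tf+\Delta f+\nabla f\cdot\nabla f\right).
\end{equation}
The bracket equals $(\imath\partial_tu+\Delta u)/u$, where $u=e^f$. The right side is therefore $L$ if and only if $Lu=0$. In that case eq. (\ref{eq: schrod}) takes, for every $\psi$, the potential-free form
\begin{equation}\label{eq: free}
\imath\frac{\partial\Psi}{\partial s}+\frac{\partial^2\Psi}{\partial\tilde z_i\partial z_i}=0 .
\end{equation}
Conversely, any smooth solution $u$ without zeros has a smooth logarithm, since space-time is simply connected. Eq. (\ref{eq: free}) involves both coordinate systems. It does not assert equivalence with a free particle, which a point transformation achieves only for quadratic potentials \cite{St}.

For real $f$ the mirror coordinates are the complex conjugates used in ref. \cite{D1}. Conjugates cannot be retained for a driven system. They would replace $\partial_i+\partial_if$ by $\partial_i+\partial_i\bar f$ and add the term $-2\imath\nabla(\mathrm{Im}f)\cdot\nabla$ to eq. (\ref{eq: identity}). Its absence forces $\mathrm{Im}f$ to depend on $t$ alone. For real $V$, the imaginary part of the remaining condition gives $\partial_t\mathrm{Re}f=0$. Hence $V$ would be a static potential plus a function of time.

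Spin is included by letting $V$ and $u$ be $n\times n$ matrices. A function will be called \emph{nodeless} if it is invertible at every point. Put $W_\mu=(\partial_\mu u)u^{-1}$, so that $\partial_iW_i+W_iW_i=(\Delta u)u^{-1}$. A nodeless solution then gives
\begin{equation}\label{eq: spin}
L=\imath(\partial_t-W_t)+(\partial_i+W_i)(\partial_i-W_i).
\end{equation}
For $n>1$ this is an operator identity rather than a change of coordinates. It remains true, with the same $u$, if an electromagnetic vector potential is coupled minimally to $\partial_i$ on both sides.

\section{Driven Quantum Systems}
\begin{theorem}\label{th: main}
Let $d\geq2$, $n\geq1$ and $T>0$. Let $V$ be any smooth complex $n\times n$ matrix function on $\mathbb{R}^d\times\mathbb{R}$. For each integer $j$ let $\psi_j$ be a smooth nodeless $n\times n$ matrix function on $\mathbb{R}^d$. Then $Lu=0$ has a smooth nodeless solution on $\mathbb{R}^d\times\mathbb{R}$ with $u(x,jT)=\psi_j(x)$ for all $x$ and $j$.
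\end{theorem}

Every smooth potential is thus eliminated by a globally regular transformation. Solutions on adjacent time intervals that agree at the common time join smoothly, because the equation determines all their time derivatives. This has three consequences for $n=1$.
\begin{enumerate}
\item If $V$ is static before and after a drive, with positive ground states, then $u$ may be taken to be these ground states before and after. The two static transformations are joined without a singularity.
\item If $V$ has period $T$, there is a nodeless solution with $u(x,t+T)=e^{-\imath\epsilon T}u(x,t)$ for every quasi-energy $\epsilon$. It is obtained by repeating a solution on $[0,T]$.
\item If $V$ is real, the Madelung equations for the density $|u|^2$ and velocity $2\nabla\mathrm{Im}f$ have a global smooth solution without vacuum that joins any two smooth positive densities with smooth gradient velocities.
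\end{enumerate}

By the same joining argument and a rescaling, it suffices to construct $u$ on $0\leq t\leq1$ with end values $\psi_0$ and $\psi_1$. Write $Q_R=[-R,R]^d$ and $\Omega_R=Q_R\times[0,1]$. Let $\mathcal{S}_R$ be the set of smooth solutions on $\Omega_R$ with these end values, nodes being allowed. The operator norm of a matrix is $|\cdot|$. The Sobolev norm with $\nu$ derivatives in $x$ and $t$ is $\|\cdot\|_\nu$. Throughout, $\kappa(x)$ is a smooth cutoff equal to 1 on $Q_R$ and supported in $Q_{R+1}$. Similarly $\chi(t)$ is smooth, equal to 1 for $t\leq1/3$ and equal to 0 for $t\geq2/3$.

The first lemma is H\"{a}hner's periodic form \cite{Ha} of the Sylvester-Uhlmann estimate \cite{SU}, with time included.

\begin{lemma}\label{le: cgo}
Let $B$ be a compact box in space-time and let $\zeta=\lambda(1,\pm\imath,0,\dots,0)$. There is $\lambda_0\geq1$ such that, for $\lambda\geq\lambda_0$ and smooth $g$ supported in $B$, there is a smooth $r$ on $B$ with
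\begin{equation}\label{eq: cgo}
L(e^{\zeta\cdot x}r)=e^{\zeta\cdot x}g,\quad \|r\|_\nu\leq C_\nu\lambda^{-1}\|g\|_\nu\quad(\nu=0,1,\dots).
\end{equation}
\end{lemma}
\begin{proof}
Place $B$ inside a cube of side $2\pi\ell$ and cut $V$ off between $B$ and the faces of the cube. Use the basis $e^{\imath(\xi\cdot x+\omega t)}$ with $\ell\xi_1\in\mathbb{Z}+\frac12$ and the other frequencies in $\mathbb{Z}/\ell$. Since $\zeta\cdot\zeta=0$, the equation is
\[
(\imath\partial_t+\Delta+2\zeta\cdot\nabla)r=g+Vr .
\]
The symbol on the left has imaginary part $2\lambda\xi_1$, of modulus at least $\lambda/\ell$. The inverse $G$ therefore commutes with translations and has norm at most $\ell/\lambda$ on $L^2$. For $\lambda\geq2\ell\sup|V|$ the Neumann series gives $r=(1-GV)^{-1}Gg$. Each derivative of $r$ satisfies the same equation, with a source made of derivatives of $g$ and lower derivatives of $r$. Difference quotients and induction on $\nu$ give eq. (\ref{eq: cgo}).
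\end{proof}

A \emph{front} is a function $\phi=\hat e\cdot x-\beta(t)$, where $\hat e$ is a unit vector and $\beta$ is smooth and real. After $\hat e$ is rotated to the first axis, the substitution
\begin{equation}\label{eq: frame}
u(x,t)=e^{\imath\dot\beta x_1/2}\,u^\prime(x_1-\beta(t),x_2,\dots,x_d,t)
\end{equation}
turns $L$ into an operator of the same form with potential $V+\ddot\beta x_1/2+\dot\beta^2/4$. Since the potential is arbitrary, any front may be taken to be $x_1$.

Let $g$ be smooth and supported in $\Omega_{R+1}\cap\{\phi\geq0\}$. Applying Lemma \ref{le: cgo} to $e^{-\zeta\cdot x}g$ in this frame gives solutions of $Lv_\lambda=g$ on $\Omega_{R+1}$ such that, for each real $b$,
\begin{equation}\label{eq: weighted}
\|v_\lambda\|_\nu\leq C_\nu\lambda^{2\nu}e^{b\lambda}\|g\|_\nu\quad\text{on the part where }\phi\leq b .
\end{equation}
For $b<0$, Sobolev's inequality applied to $r$ shows that $v_\lambda\to0$ there, uniformly with all derivatives.

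Only one type of front is needed. Given $c<R+2$ and $0<\delta<1/2$, the \emph{standard front} has $\beta=c$ on $[\delta,1-\delta]$ and $\beta=R+2$ outside $(\delta/2,1-\delta/2)$, with $\beta$ monotone in between. It comes with a smooth cutoff $\eta(t)$, supported in $(0,1)$ and equal to 1 on $[\delta/2,1-\delta/2]$. The direction $\hat e$ will always be along an axis, so $\phi\leq-1$ on the part of $\Omega_{R+1}$ where $t\notin(\delta/2,1-\delta/2)$.

The next lemma is a smooth form of exact boundary controllability, for which see ref. \cite{LT}.

\begin{lemma}\label{le: control}
For each smooth $g$ on $\mathbb{R}^{d+1}$ supported in $\Omega_{R+1}$ there is a smooth function $Sg$ on $\Omega_R$ that vanishes at $t=0$ and $t=1$, with $LSg=g$ and $\|Sg\|_\nu\leq C_\nu\|g\|_\nu$ for all $\nu$.
\end{lemma}
\begin{proof}
Cut $V$ off outside $\Omega_{R+1}$. Let $w_+$ and $w_-$ be the square integrable solutions of $Lw=g$ that vanish for $t\leq0$ and $t\geq1$ respectively. The energy inequality, applied to their derivatives, gives $\|w_\pm\|_\nu\leq C_\nu\|g\|_\nu$ on $0\leq t\leq1$. Then $w=\chi w_++(1-\chi)w_-$ vanishes at both ends and satisfies $Lw=g+h$, where $h=\imath\dot\chi(w_+-w_-)$.

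Take the standard front with $c=-R-1$ and $\delta=1/3$. The source $\kappa h$ lies in $\phi\geq0$, so $Lv_\lambda=\kappa h$ can be solved as in eq. (\ref{eq: weighted}). Put
\[
\mathcal{A}_\lambda g=w-\eta v_\lambda,\quad \mathcal{B}_\lambda g=\imath\kappa\dot\eta v_\lambda .
\]
Then $L\mathcal{A}_\lambda g=g-\mathcal{B}_\lambda g$ on $\Omega_R$. The function $\mathcal{A}_\lambda g$ vanishes at both ends, and $\mathcal{B}_\lambda g$ is again a smooth source supported in $\Omega_{R+1}$. Moreover
\[
\|\mathcal{A}_\lambda g\|_\nu\leq C_\nu\lambda^{2\nu}e^{(2R+2)\lambda}\|g\|_\nu,\quad
\|\mathcal{B}_\lambda g\|_\nu\leq C_\nu\lambda^{2\nu}e^{-\lambda}\|g\|_\nu .
\]
Set $\lambda_m=\lambda_0+m$, $g_0=g$ and $g_{m+1}=\mathcal{B}_{\lambda_m}g_m$. Multiplying the bounds gives $\|g_m\|_\nu\leq C_\nu^\prime e^{-m^2/4}\|g\|_\nu$. Hence $Sg=\sum_m\mathcal{A}_{\lambda_m}g_m$ converges in every norm with the stated bound. The sum $LSg=\sum_m(g_m-g_{m+1})$ equals $g$.
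\end{proof}

Lemma \ref{le: control} will be used to restore end values. Fix a standard front and a source $g$, possibly zero, that vanishes for $t\notin[\delta,1-\delta]$. Suppose that $Lv_\lambda=g$ on $\Omega_{R+1}$ and that $v_\lambda\to0$ with all derivatives where $\phi\leq-1$. Then
\begin{equation}\label{eq: trim}
\hat v_\lambda=\eta v_\lambda-S(\imath\kappa\dot\eta v_\lambda)
\end{equation}
solves $L\hat v_\lambda=g$ on $\Omega_R$ and vanishes at both ends. Also $\hat v_\lambda-v_\lambda\to0$ with all derivatives on the whole of $\Omega_R$.

\begin{lemma}\label{le: runge}
Each $\mathcal{S}_R$ is non-empty. If $R>\rho>1$, every $u\in\mathcal{S}_\rho$ can be approximated on $\Omega_{\rho-1}$, with any finite number of derivatives, by members of $\mathcal{S}_R$.
\end{lemma}
\begin{proof}
Cut off $V$, $\psi_0$ and $\psi_1$ outside $Q_{R+1}$. Let $w_0$ and $w_1$ solve the Cauchy problems with these data at $t=0$ and $t=1$. If $w^\prime=\chi w_0+(1-\chi)w_1$, then $w=w^\prime-S(\kappa Lw^\prime)$ belongs to $\mathcal{S}_R$.

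Let $\kappa_0(x)$ equal 1 on $Q_{\rho-1/2}$ and have its support inside $Q_\rho$. The solution $u-w$ vanishes at both ends, and so do all its time derivatives. Thus $g=L(\kappa_0(u-w))$ is smooth when extended by zero, and it vanishes on $Q_{\rho-1/2}$. A partition of unity gives $g=g_0+\sum_{\hat e}g_{\hat e}$, where $\hat e$ runs over the $2d$ axial directions. Here $g_{\hat e}$ is supported in $\hat e\cdot x\geq\rho-3/4$, $\delta\leq t\leq1-\delta$. The part $g_0$ lies near the ends and is as small as desired in any given norm if $\delta$ is small.

Solve $Lv_\lambda=g_{\hat e}$ using the standard front with $c=\rho-3/4$, and let $\hat v_{\hat e}$ be given by eq. (\ref{eq: trim}). It tends to zero on $\Omega_{\rho-1}$, where $\phi\leq-1/4$. The required approximation is $w+\kappa_0(u-w)-Sg_0-\sum_{\hat e}\hat v_{\hat e}$.
\end{proof}

\section{Removal of the Nodes}
The remaining task is to remove all nodes beyond a front while changing little behind it. Adding one growing exponential does not work, because it generally creates nodes where it overtakes the original function. A series of growing cosines is used instead. Consecutive terms differ by a factor $\imath$, and $\cos k\theta$ and $\cos(k+1)\theta$ have no common zero. The idea of protecting the zeros of one real component with the other is familiar from proper harmonic maps of surfaces \cite{AL}. Here it must survive the complex errors caused by $V$ and $\imath\partial_t$. The margin against a zero will be of order $1/k$, while these errors are of order $1/(k\lambda)$.

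\begin{lemma}\label{le: front}
Let $\phi$ be a front and $K\subset\Omega_R$ a compact set. Let $u$ be continuous on $K$ and nodeless on $K\cap\{\phi\leq0\}$. Suppose that its restriction to $K\cap\{\phi=0\}$ extends to a continuous nodeless function $u_*$ on $\{\phi=0\}$. Then for large $\lambda$ there are smooth solutions of $Lv_\lambda=0$ on $\Omega_{R+1}$ such that:
\begin{enumerate}
\item[(a)] $u+v_\lambda$ is nodeless on $K$, and its inverse is bounded independently of $\lambda$;
\item[(b)] for each $b<0$, $v_\lambda\to0$ uniformly with all derivatives where $\phi\leq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
By eq. (\ref{eq: frame}) it may be assumed that $\phi=x_1$. Write $q=(x_2,\dots,x_d,t)$. Enclose the image of $\Omega_{R+1}$ in a box $[-\ell,\ell]\times D$, where $D$ is a cube centered at $q=0$. Let $\Lambda\geq1$ bound $|u_*|$ and $|u_*^{-1}|$ on $D$, and $|u^{-1}|$ on $K\cap\{x_1\leq0\}$.

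\emph{Choice of constants.} Put $\Gamma_l=e^{-\sigma(l^2-|l|)}$ and fix $\sigma\geq1$ so that
\begin{equation}\label{eq: sigma}
2\Lambda^2\sum_{k\geq1}e^{-\sigma k^2}\leq\frac14,\quad \sum_{|l|\geq2}|l|\Gamma_l\leq\frac1{36}.
\end{equation}
Let $\varepsilon=e^{-\sigma}/(160\Lambda)$. Choose a matrix polynomial $a(q)$ with $|a-u_*|\leq\varepsilon$ on $D$. Then $|a|$ and $|a^{-1}|$ are at most $2\Lambda$ there. Define
\[
a_k(q)=a\big((1-k/m)q\big)\quad(0\leq k\leq m),\qquad a_k=a(0)\quad(k\geq m).
\]
On $D$ one has $|a_j^{-1}a_k-1|\leq C_a|k-j|/m$, where $C_a$ depends only on $a$ and $D$. Fix the integer $m$ so that
\begin{equation}\label{eq: m}
\frac{C_a}{m}\sum_l l^2\Gamma_l\leq\frac1{36}.
\end{equation}
Constants $C$ below may depend on these choices, but not on $\lambda$, $k$ or the point.

\emph{The series.} The polynomials $b_k^\pm=a_k(x_2\mp\imath x_1,x_3,\dots,x_d,t)$ satisfy $(\partial_1\pm\imath\partial_2)b_k^\pm=0$, and only finitely many of them are distinct. Apply Lemma \ref{le: cgo} on a larger box, with parameter $k\lambda$ and a cutoff of $-Lb_k^\pm$ as the source. This gives exact solutions
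\[
u_k^\pm=e^{k\lambda(x_1\pm\imath x_2)}(b_k^\pm+r_k^\pm),\quad \|r_k^\pm\|_\nu\leq\frac{C_\nu}{k\lambda}\quad(k\geq1).
\]
Set
\begin{equation}\label{eq: series}
v_\lambda=\frac12\sum_{k\geq1}\imath^ke^{-\sigma k^2}(u_k^++u_k^-).
\end{equation}
The series converges with all derivatives. Where $x_1\leq b<0$, a derivative of order $\nu$ is at most $C_\nu\sum_k(k\lambda)^\nu e^{k\lambda b-\sigma k^2}$. This proves (b).

Write $\theta=\lambda x_2$ and $A_k=e^{k\lambda x_1-\sigma k^2}$ for $k\geq0$, with $A_k=0$ for $k<0$. On $K$,
\begin{equation}\label{eq: expansion}
u+v_\lambda=\sum_{k\geq0}\imath^kA_k\,(a_k\cos k\theta+\rho_k),
\end{equation}
where $\rho_0=u-a$. Sobolev's inequality gives
\begin{equation}\label{eq: rho}
|\rho_k|\leq C\left(|x_1|+\frac1\lambda\right)\quad(1\leq k<m),\qquad |\rho_k|\leq\frac{C}{k\lambda}\quad(k\geq m).
\end{equation}

\emph{Behind the front.} For $x_1\leq0$ one has $|x_1|e^{\lambda x_1}\leq1/\lambda$. Eqs. (\ref{eq: sigma}) and (\ref{eq: rho}) then give $|u^{-1}v_\lambda|\leq1/4+C/\lambda$. This proves (a) on that part of $K$.

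\emph{Beyond the front.} For $x_1\geq0$ choose an integer $j\geq0$ such that $\gamma=\lambda x_1-2\sigma j$ satisfies $|\gamma|\leq\sigma$. Note that $\gamma\geq0$ if $j=0$. Whenever $j+l\geq0$,
\[
A_{j+l}=A_je^{l\gamma-\sigma l^2},\quad A_j=e^{\sigma j^2+j\gamma}\geq1/\Gamma_j .
\]
Put $\bar A=A_{j-1}+A_{j+1}$. Then $e^{|\gamma|-\sigma}A_j\leq\bar A\leq2A_j$, and so
\begin{equation}\label{eq: decay}
A_{j+l}\leq\Gamma_lA_j\quad\text{for all }l,\qquad A_{j+l}\leq\Gamma_l\bar A\quad\text{for }l\neq0 .
\end{equation}
Every term will be compared with
\[
\mu=A_j|\cos j\theta|+\bar A|\sin\theta| .
\]
The addition formulas give $|\cos(j+l)\theta|\leq|\cos j\theta|+|l||\sin\theta|$. With eq. (\ref{eq: decay}) this yields
\begin{equation}\label{eq: terms}
A_{j+l}|\cos(j+l)\theta|\leq|l|\Gamma_l\,\mu\quad(l\neq0).
\end{equation}
They also give $|\cos j\theta|+j|\sin\theta|\geq|\cos j\theta|+|\sin j\theta|\geq1$. Since $(j+1)\Gamma_j\leq2$, it follows that
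\begin{equation}\label{eq: mu}
\mu\geq\frac{e^{-\sigma}A_j}{j+1}\geq\frac{e^{-\sigma}}2 .
\end{equation}

The three central terms define the scalar
\[
M=A_j\cos j\theta+\imath A_{j+1}\cos(j+1)\theta-\imath A_{j-1}\cos(j-1)\theta .
\]
Its real part is $A_j\cos j\theta$, and its imaginary part is
\[
(A_{j+1}-A_{j-1})\cos j\theta\cos\theta-\bar A\sin j\theta\sin\theta .
\]
Hence $A_j|\cos j\theta|\leq|M|$, so $\bar A|\cos j\theta|\leq2|M|$ and $\bar A|\sin j\theta\sin\theta|\leq3|M|$. Since $|\sin\theta|\leq|\sin j\theta\sin\theta|+|\cos j\theta|$, these give $\bar A|\sin\theta|\leq5|M|$. Thus
\begin{equation}\label{eq: margin}
|M|\geq\mu/6 .
\end{equation}

Eq. (\ref{eq: expansion}) can now be written as $\imath^{-j}a_j^{-1}(u+v_\lambda)=M+I_1+I_2+I_3$, where
\begin{align*}
I_1&=\sum_{|l|\geq2}\imath^lA_{j+l}\cos(j+l)\theta,\\
I_2&=\sum_{l\geq-j}\imath^lA_{j+l}\,(a_j^{-1}a_{j+l}-1)\cos(j+l)\theta,\\
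I_3&=a_j^{-1}\sum_{k\geq0}\imath^{k-j}A_k\rho_k .
\end{align*}
Eqs. (\ref{eq: sigma}), (\ref{eq: m}) and (\ref{eq: terms}) show that $|I_1|$ and $|I_2|$ are each at most $\mu/36$. Eqs. (\ref{eq: decay}) and (\ref{eq: mu}) give
\begin{equation}\label{eq: I3}
|I_3|\leq2\Lambda e^\sigma\mu\sum_{k\geq0}(j+1)\Gamma_{k-j}|\rho_k| .
\end{equation}

Put $l=k-j$. If $k\geq m$, then $(j+1)/k\leq|l|+2$. If $1\leq k<m$, then $j+1\leq m+|l|$ and $x_1\leq\sigma(2j+1)/\lambda$. In both cases eq. (\ref{eq: rho}) gives $(j+1)|\rho_k|\leq C(m+|l|)^2/\lambda$. The terms with $k\geq1$ therefore contribute at most $C/\lambda$ to the sum in eq. (\ref{eq: I3}).

The term with $k=0$ is $(j+1)\Gamma_j|u-a|$. It is uniformly small for large $j$, because $u-a$ is bounded on $K$. For bounded $j$ the point lies within $C/\lambda$ of $x_1=0$. Compactness and continuity then give $|u-a|\leq\varepsilon+o(1)$ as $\lambda\to\infty$.

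The whole sum in eq. (\ref{eq: I3}) is thus at most $2\varepsilon+o(1)$, uniformly on $K\cap\{x_1\geq0\}$. Hence $|I_3|\leq(1/40+o(1))\mu\leq\mu/36$ for large $\lambda$. By eq. (\ref{eq: margin}), the matrix $M+I_1+I_2+I_3$ has an inverse of norm at most $12/\mu$. Eq. (\ref{eq: mu}) finally gives $|(u+v_\lambda)^{-1}|\leq48\Lambda e^\sigma$, which completes (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
Let $u\in\mathcal{S}_R$, let $P\subset Q_R$ be a box with sides parallel to the axes, and let $\hat e$ be an axial direction. Suppose that $u$ is nodeless on $(P\cap\{\hat e\cdot x\leq c\})\times[0,1]$, where $c\leq R$. This set may be empty. It will be shown that some member of $\mathcal{S}_R$ is nodeless on $K=P\times[0,1]$ and is arbitrarily close to $u$, with any finite number of derivatives, where $\hat e\cdot x\leq c-1$.

Since $\psi_0$ and $\psi_1$ are nodeless, there is $\delta>0$ such that $u$ is nodeless on $K$ for $t\leq\delta$ and for $t\geq1-\delta$. For the standard front with these $c$ and $\delta$, the function $u$ is nodeless on $K\cap\{\phi\leq0\}$.

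In the coordinates $q$, the set $K\cap\{\phi=0\}$ is either one box or two boxes lying in disjoint time intervals. In the first case $u_*$ is obtained by composing $u$ with the nearest-point projection onto the box. In the second case this is done for each box, and the two functions are joined by a homotopy across the intervening times. The homotopy exists because boxes are contractible and $GL_n(\mathbb{C})$ is connected.

Lemma \ref{le: front} now supplies $v_\lambda$. Let $\hat v_\lambda$ be given by eq. (\ref{eq: trim}) with $g=0$, so that $u+\hat v_\lambda\in\mathcal{S}_R$. The bound in (a) is uniform and $\hat v_\lambda-v_\lambda\to0$, so $u+\hat v_\lambda$ is nodeless on $K$ for large $\lambda$. The closeness to $u$ follows from (b). This proves the claim.

The proof is completed by an exhaustion of the usual kind \cite{Mal}. Taking $P=Q_2$ and $c=-3$ gives $u_2\in\mathcal{S}_4$ that is nodeless on $\Omega_2$. Suppose that $u_m\in\mathcal{S}_{m+2}$ is nodeless on $\Omega_m$. By Lemma \ref{le: runge} it can be approximated on $\Omega_{m+1}$ by a member of $\mathcal{S}_{m+3}$ that is still nodeless on $\Omega_m$. Apply the claim $2d$ times with $c=m$, moving one face of the cube outward by one unit each time. The result is $u_{m+1}\in\mathcal{S}_{m+3}$, nodeless on $\Omega_{m+1}$, and it can be arranged that
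\[
\|u_{m+1}-u_m\|_{C^m(\Omega_{m-1})}\leq2^{-m}\min_{2\leq k\leq m}\ \min_{\Omega_k}|u_k^{-1}|^{-1}.
\]
The sequence converges with all derivatives on compact sets. Its limit $u$ is a solution with end values $\psi_0$ and $\psi_1$. For every $k\geq2$ one has $|u_k^{-1}(u-u_k)|\leq1/2$ on $\Omega_{k-1}$, so $u$ is nodeless everywhere.
\end{proof}

\section{The Harmonic Oscillator and the Pulsed Lattice}
For the oscillator $V=\omega(t)^2|x|^2/4$ a reference solution is known explicitly. Let $\alpha(t)$ solve $\ddot\alpha+\omega^2\alpha=0$ with $\mathrm{Im}(\bar\alpha\dot\alpha)>0$. This quantity is conserved, so $\alpha$ never vanishes. Direct substitution shows that $Le^f=0$ for
\begin{equation}
f=\frac{\imath\dot\alpha}{4\alpha}|x|^2-\frac d2\ln\alpha .
\end{equation}
Eq. (\ref{eq: chain}) then gives
\begin{equation}
\alpha\frac{\partial}{\partial z_i}=\alpha\partial_i-\frac{\imath}{2}\dot\alpha x_i .
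\end{equation}
Up to a constant this is the invariant lowering operator of ref. \cite{MMT}. For constant $\omega$ and $\alpha=e^{\imath\omega t}$, the derivative $\partial/\partial z_i$ reduces to the ladder operator of ref. \cite{D1}.

In this example, as in ref. \cite{D1}, the reference solution is a normalizable state of the system. The next result shows that this cannot be arranged with smooth, rapidly decreasing states in general. Related examples for the complex heat equation, with specially chosen data, are given in ref. \cite{PS}. Here one potential works for all data.

\begin{theorem}\label{th: lattice}
In every dimension there is a smooth real potential
\[
V=\sum_{m\geq1}g_m(t)\cos(k_mx_1),
\]
with $g_m$ supported in $[m,m+1)$, such that the unitary evolution of every non-zero Schwartz function has a zero in $m<t<m+1$ for all sufficiently large $m$.
\end{theorem}
\begin{proof}
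Let $c_j$ be the Fourier coefficients of $e^{\imath(\pi/2)\cos\xi}$. Its free evolution is
\[
F(\xi,\tau)=\sum_jc_je^{\imath j\xi-\imath j^2\tau}.
\]
At $\tau=\pi/2$ the even terms are unchanged and the odd terms are multiplied by $-\imath$, as in the fractional Talbot effect \cite{BK}. Hence
\[
F(\xi,\pi/2)=\sqrt2\,\sin\left(\frac\pi2\cos\xi+\frac\pi4\right).
\]
This vanishes at $\xi=2\pi/3$. There $\partial_\xi F=-\pi\sqrt6/4$ and $\partial_\tau F=\imath\partial_\xi^2F=\imath\pi\sqrt2/4$. Thus $F$ winds once around the origin on a small circle about this point, contained in $0<\tau<2$. Any continuous function close enough to $F$ on the circle has a zero inside it.

Let $\mathcal{N}(\psi)$ be the sum of the $L^2$ norms of $x^\alpha\partial^\beta\psi$ over multi-indices with $|\alpha|+|\beta|\leq d+3$. Suppose that the pulses before time $m$ have been chosen. Consider all initial states of unit $L^2$ norm with $\mathcal{N}\leq m$. Their values $\varphi$ at time $m$ satisfy $\mathcal{N}(\varphi)\leq C_m$, by the energy inequality for $x^\alpha\partial^\beta\psi$. Since $1\leq\|\varphi\|_{L^1}\max|\varphi|$, the maxima of $|\varphi|$ have a common positive lower bound.

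Multiply $\varphi$ by $e^{\imath(\pi/2)\cos kx_1}$ and let it evolve freely for a time $\tau/k^2$. The result is
\[
\sum_jc_je^{\imath jkx_1-\imath j^2\tau}\,(e^{\imath\tau\Delta/k^2}\varphi)(x_1-2j\tau/k,x_2,\dots,x_d).
\]
This equals $\varphi(x)F(kx_1,\tau)+O(1/k)$, uniformly in $x$, in $0\leq\tau\leq2$ and in $\varphi$. Let $x^0$ be a point where $|\varphi|$ is largest, and fix $x_i=x_i^0$ for $i\geq2$. By periodicity, the circle can be placed where $x_1$ is within $O(1/k)$ of $x_1^0$. The wavefunction divided by $\varphi(x^0)$ is then uniformly close to $F$ on it. Fix $k=k_m\geq2$ so large that this forces a zero for every $\varphi$, with room for a small uniform error.

It remains to replace the multiplication by a smooth pulse. Take $g_m\leq0$ supported in $[m,m+\delta]$, with $\delta<1/2$ and integral $-\pi/2$. Put $\Theta(t)=\int_m^tg_m$. Gronwall's inequality bounds $\psi$ in $H^{d+3}(\mathbb{R}^d)$ during the pulse, independently of $\delta$. Also
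\[
\partial_t\left(e^{\imath\Theta\cos kx_1}\psi\right)=\imath e^{\imath\Theta\cos kx_1}\Delta\psi .
\]
The state after the pulse therefore differs from $e^{\imath(\pi/2)\cos kx_1}\varphi$ by $O(\delta)$ in $H^{d+1}(\mathbb{R}^d)$. This bound persists under free evolution and implies a uniform one. For small $\delta$ the zero survives, at a time before $m+1$. Every normalized Schwartz function has $\mathcal{N}\leq m$ for all large $m$, which proves the theorem.
\end{proof}

\section{Conclusion}
The elimination of a potential by an isometric complex translation has been extended from steady states of two particles to non-stationary states of any number of particles in any smooth time-dependent potential. The transformation is regular everywhere and can be prescribed freely at a sequence of times. Two features of the static construction have to be given up. The partner coordinates cannot remain complex conjugates, and the reference solution cannot always be a rapidly decreasing wave packet.

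The result has limits. The proof gives no bound on the growth of the reference solution, and it says nothing about nodes of the unitary evolution with the same initial data. It uses the smoothness of $V$, so Coulomb singularities are not covered. It also needs two spatial directions, and the case $d=1$ is left open.

\end{document}
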